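\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=16cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}

\title[Cyclic quotients of bounded homogeneous domains]{An elementary proof that
cyclic quotients of bounded homogeneous domains are Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Miebach's theorem that the quotient of a bounded
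homogeneous domain by a discrete cyclic group of automorphisms is Stein. Once
the domain is realized as a Siegel domain, the argument consists of linear
algebra and a theta series. It applies to all Siegel domains of the first or
second kind, homogeneous or not.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain of holomorphy $D\subset\mbb{C}^n$ and a discrete
cyclic subgroup $\Gamma=\langle\varphi\rangle$ of its automorphism group
$\Aut_\mathcal{O}(D)$. The orbit space $X:=D/\Gamma$ is a complex space, and we
ask whether $D$ carries enough invariant holomorphic functions for $X$ to be
Stein.

For finite $\Gamma$ this is always so, while for infinite $\Gamma$ it can fail
already in dimension two (see~\cite{MO}). The case of the unit ball was settled
by de~Fabritiis and Iannuzzi (\cite{Fab}, \cite{FabIan}). The purpose of this
note is to give a simpler proof of the following generalization, due to
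Miebach.

\begin{thm}[\cite{Mie}]
The quotient of a bounded homogeneous domain $D\subset\mbb{C}^n$ by any discrete
cyclic subgroup $\Gamma$ of $\Aut_\mathcal{O}(D)$ is a Stein space.
\end{thm}

The proof in~\cite{Mie} uses theorems of Kaneyuki and Vinberg to replace
$\varphi$ by an element of a split solvable group. It then fibers $D$ by balls
with the help of normal $j$--algebras and argues by induction on the dimension.
This requires globalizations of local actions, Grauert's Oka principle, and the
theorems of Docquier--Grauert and Matsushima--Morimoto. A shorter argument for
certain unipotent groups is given in~\cite[Proposition~1.3]{Mie2}, but its
hypothesis can fail even for cyclic unipotent groups
(see~\cite[Section~4.3]{Mie2}). We need none of these tools, nor any solution of
the Levi problem. Homogeneity serves only to realize $D$ as a Siegel domain, so
we obtain the theorem for non-homogeneous Siegel domains as well.

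Our proof for infinite $\Gamma$ has two steps. First we solve the Abel equation
$f\circ\varphi=f+1$ in $\mathcal{O}(D)$. The automorphism $\varphi$ acts
linearly on a finite-dimensional space spanned by zero-free functions. By
Hurwitz's theorem the leading term of the iterates is again zero-free, so we may
divide by it or take its logarithm, and this produces $f$. Then we sum the
functions $he^{-f^2+2\pi itf}$ over $\Gamma$, where $h$ has positive real part
and $t\in[0,1]$. Integration over $t$ recovers $h$ from these invariant sums.
The three conditions in the definition of a Stein manifold can be read off from
the resulting formula.

Several ingredients are borrowed. Averaging over the compact group generated by
an elliptic part occurs in~\cite[Section~3.3]{Mie}; here it is applied to a
matrix rather than to an automorphism. The determinants in
Lemma~\ref{Lem:Linear} are those defining the $\lie{g}$--anticanonical map
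(see~\cite{HuOe}), and the vector fields used there are the standard ones
from~\cite{KaMatOch}. For related equivariant embeddings of Siegel domains
see~\cite{Tan} and~\cite{Nak}. The limit in Lemma~\ref{Lem:Leading} is familiar
from Perron--Frobenius theory for cones (\cite{Bir}, \cite{Van}). The series in
Lemma~\ref{Lem:Theta} is a Poincar\'e series with Gaussian weight, and its
inversion formula is that of the Gelfand--Zak transform (see~\cite{Zak}).
Rapidly convergent series over a cyclic group have also been used for the Serre
problem in~\cite{Zaf}.

Section~\ref{Sec:Background} states the classical results we rely on and draws
some consequences of convexity. The Abel equation is solved in
Section~\ref{Sec:Abel}, and the theorem is deduced in Section~\ref{Sec:Proof}.

\section{Background on Siegel domains}\label{Sec:Background}

\subsection{Siegel domains and their automorphisms}

Let $\Omega\subset\mbb{R}^m$ be a non-empty open convex cone containing no
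affine line. Let $\Phi\colon\mbb{C}^{n-m}\times\mbb{C}^{n-m}\to\mbb{C}^m$ be
complex-linear in the first variable, with $\Phi(w',w)=\overline{\Phi(w,w')}$
and $\Phi(w,w)\in\overline{\Omega}\setminus\{0\}$ for $w\neq0$. By a
\emph{Siegel domain} we mean a domain of the form
\begin{equation*}
D=\bigl\{(z,w)\in\mbb{C}^m\times\mbb{C}^{n-m};\ \im(z)-\Phi(w,w)\in\Omega\bigr\}.
\end{equation*}
The case $m=n$, that of Siegel domains of the first kind, is included.

\begin{theorem}[\cite{Pya}, \cite{VGP}]\label{Thm:Siegel}
Siegel domains are convex and biholomorphic to bounded domains. Each bounded
homogeneous domain is biholomorphic to a Siegel domain.
\end{theorem}

We regard holomorphic vector fields on $D$ as holomorphic maps $D\to\mbb{C}^n$.
Such a field is complete if its flow exists for all real times.

\begin{theorem}[\cite{Car}]\label{Thm:Cartan}
If $D$ is biholomorphic to a bounded domain, then $\Aut_\mathcal{O}(D)$ with the
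compact-open topology is a real Lie group acting properly on $D$. The complete
holomorphic vector fields on $D$ form its Lie algebra $\lie{g}$, and in
particular a finite-dimensional real vector space.
\end{theorem}

We also use the classical fact that the quotient of a Stein manifold by a finite
group of automorphisms is a Stein space (see~\cite{GrRe}).

\subsection{Functions with positive real part}

For the rest of this section $D\subset\mbb{C}^n$ is a Siegel domain and
$\varphi\in\Aut_\mathcal{O}(D)$. We fix $x_0\in D$ and put
\begin{equation*}
\mathcal{H}:=\bigl\{h\in\mathcal{O}(D);\ \re h>0,\ \abs{h(x_0)}=1\bigr\}.
\end{equation*}

\begin{lemma}\label{Lem:H}
The family $\mathcal{H}$ has the following properties.
\begin{enumerate}
\item It contains $n$ affine functions which form a coordinate system of
$\mbb{C}^n$.
\item For every $M>0$ the set $D_M:=\{x\in D;\ \abs{h(x)}\leq M\text{ for all }
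h\in\mathcal{H}\}$ is compact.
\item For every compact set $L\subset D$ there is a constant $C$ such that
$\abs{h\circ\varphi^k}\leq e^{C(1+\abs{k})}$ on $L$ for all $h\in\mathcal{H}$
and $k\in\mbb{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D$ is convex, a supporting hyperplane at $b\in\partial D$ gives a complex
affine function $h_b\in\mathcal{H}$ with $h_b(b)=0$. Suppose that the linear
parts of all the $h_b$ vanish on a vector $v\neq0$. Then each $h_b$ is a
non-zero constant on the line $x_0+\mbb{C}v$. This line therefore misses
$\partial D$ and lies in $D$. As $D$ is biholomorphic to a bounded domain, this
contradicts Liouville's theorem, and (1) follows.

The set $D_M$ is closed in $D$, and it is bounded by (1). Since
$1/h_b\in\mathcal{H}$, we have $\abs{h_b}\geq1/M$ on $D_M$. Thus no point
$b\in\partial D$ lies in the closure of $D_M$, which proves (2).

For (3), let $\rho(x,x')$ be the supremum of
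$\bigl|\log\abs{h(x)}-\log\abs{h(x')}\bigr|$ over all $h\in\mathcal{O}(D)$ with
$\re h>0$. The harmonic functions $\im\log h$ are bounded by $\pi/2$, so the
first derivatives of $\log h$ are bounded on compact sets, uniformly in $h$.
Hence $\rho$ is bounded on compact subsets of $D\times D$. By its definition
$\rho$ is a $\varphi$--invariant pseudo-distance. For $h\in\mathcal{H}$ we
therefore get
\begin{equation*}
\log\abs{h(\varphi^k(x))}\leq\rho\bigl(x_0,\varphi^k(x)\bigr)\leq
\abs{k}\,\rho\bigl(x_0,\varphi(x_0)\bigr)+\rho(x_0,x).\qedhere
\end{equation*}
\end{proof}

\section{The Abel equation}\label{Sec:Abel}

Throughout this section $\varphi$ is an automorphism of a Siegel domain
$D\subset\mbb{C}^n$. A function is called zero-free if it has no zero in $D$.

\subsection{Linearizing the automorphism}

For $\sigma\in\mathcal{O}(D)$ we set $T\sigma:=(\sigma\circ\varphi)/\det
d\varphi$. The operator $T$ is linear and injective, and $T\sigma$ is zero-free
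if and only if $\sigma$ is. For zero-free $\tau$ we have
\begin{equation}\label{Eqn:Quotient}
\frac{\sigma}{\tau}\circ\varphi=\frac{T\sigma}{T\tau}.
\end{equation}

\begin{lemma}\label{Lem:Linear}
There is a finite-dimensional complex subspace $V\subset\mathcal{O}(D)$ with
$T(V)=V$ which contains the affine functions and is spanned by zero-free
functions.
\end{lemma}

\begin{proof}
Let $W$ be the complex span of the functions $\det(\xi_1,\dotsc,\xi_n)$ with
$\xi_1,\dotsc,\xi_n\in\lie{g}+i\lie{g}$. It is finite-dimensional by
Theorem~\ref{Thm:Cartan}. The pull-back
$\varphi^*\xi=(d\varphi)^{-1}(\xi\circ\varphi)$ of a complete vector field is
complete, and
\begin{equation*}
T\det(\xi_1,\dotsc,\xi_n)=\det(\varphi^*\xi_1,\dotsc,\varphi^*\xi_n).
\end{equation*}
Hence $T(W)\subset W$.

For $a\in\mbb{R}^m$ and $c\in\mbb{C}^{n-m}$, the domain $D$ is invariant under
the real one-parameter groups sending $(z,w)$ to
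\begin{equation*}
(z+ta,w),\qquad\bigl(z+2it\Phi(w,c)+it^2\Phi(c,c),w+tc\bigr),\qquad
(e^{2t}z,e^tw).
\end{equation*}
Indeed, the first two preserve $\im(z)-\Phi(w,w)$ and the third multiplies it by
$e^{2t}$. So $\lie{g}$ contains the fields $(a,0)$, $\eta_c:=(2i\Phi(w,c),c)$
and $\delta:=(2z,w)$. Since $\eta_c-i\eta_{ic}=(0,2c)$, all constant fields lie
in $\lie{g}+i\lie{g}$. The determinant of the standard basis is $1$, and
replacing the $j$th basis vector by $\delta$ gives a non-zero multiple of the
$j$th coordinate. Thus $W$ contains the affine functions.

Let $V$ be the span of the zero-free elements of $W$. Then $T(V)\subset V$, with
equality because $T$ is injective. Finally, $V$ contains $1$ and the affine
coordinates from Lemma~\ref{Lem:H}~(1), hence all affine functions.
\end{proof}

\subsection{The leading term of the iterates}

Let $V=\bigoplus_\lambda V_\lambda$ be the decomposition into generalized
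eigenspaces of $T$. We define a nilpotent operator $N$ and a diagonalizable
operator $E$ on $V$ by
\begin{equation*}
T=\lambda(\id+N)\quad\text{and}\quad E=\frac{\lambda}{\abs{\lambda}}\id
\qquad\text{on }V_\lambda.
\end{equation*}
The closure $K$ of $\{E^k;\ k\in\mbb{Z}\}$ in ${\rm GL}(V)$ is a compact Abelian
group commuting with $T$. By compactness, arbitrarily high powers of $E$ come
arbitrarily close to $\id$. Hence every $\kappa\in K$ is the limit of a sequence
$E^{k_j}$ with $k_j\to+\infty$.

Let $r$ be the largest and $s$ the smallest modulus of an eigenvalue of $T$. Let
$P$ be the projection onto $\bigoplus_{\abs{\lambda}=r}V_\lambda$ along the
remaining $V_\lambda$, and let $\nu\geq0$ be the largest integer with
$N^\nu P\neq0$.

\begin{lemma}\label{Lem:Leading}
There are $\ell\in N^\nu P(V)$ and $\ell'\in V$ with $T\ell=rE\ell$ and
$T\ell'=sE\ell'$ such that $\kappa\ell$ and $\kappa\ell'$ are zero-free for all
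$\kappa\in K$.
\end{lemma}

\begin{proof}
Since $V$ is spanned by zero-free functions, there is a zero-free $\sigma\in V$
with $\ell:=N^\nu P\sigma\neq0$. From $P\ell=\ell$ and $N\ell=0$ we get
$T\ell=rE\ell$. On $V_\lambda$ we have
$E^{-k}T^k=\abs{\lambda}^k\sum_{\mu\geq0}\binom{k}{\mu}N^\mu$ for $k\geq0$, and
therefore
\begin{equation*}
\lim_{k\to+\infty}r^{-k}\binom{k}{\nu}^{-1}E^{-k}T^k=N^\nu P.
\end{equation*}
If $E^{k_j}\to\kappa$ with $k_j\to+\infty$, it follows that the zero-free
functions $r^{-k_j}\binom{k_j}{\nu}^{-1}T^{k_j}\sigma$ converge to $\kappa\ell$
in $V$, and thus locally uniformly on $D$. As $\kappa\ell$ does not vanish
identically, it is zero-free by Hurwitz's theorem.

Replacing $T$ by $T^{-1}$ replaces $r$ by $s^{-1}$ and $E$ by $E^{-1}$, and
leaves $K$ unchanged. The same argument then yields $\ell'$.
\end{proof}

\subsection{Solving the Abel equation}

\begin{proposition}\label{Prop:Abel}
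If $\Gamma=\langle\varphi\rangle$ is infinite and discrete in
$\Aut_\mathcal{O}(D)$, then there is an $f\in\mathcal{O}(D)$ with
$f\circ\varphi=f+1$.
\end{proposition}

\begin{proof}
Let $\ell$ and $\ell'$ be as in Lemma~\ref{Lem:Leading}, and let $d\kappa$ be
the Haar probability measure of $K$. It is invariant under
$\kappa\mapsto\kappa E$.

Suppose first that $\nu\geq1$. Then $\ell=N\tau$ for some $\tau\in P(V)$, so
that $T\tau=rE(\tau+\ell)$. The function
\begin{equation*}
f:=\int_K\frac{\kappa\tau}{\kappa\ell}\,d\kappa
\end{equation*}
is holomorphic on $D$, and~\eqref{Eqn:Quotient} gives
\begin{equation*}
f\circ\varphi=\int_K\frac{\kappa E\tau+\kappa E\ell}{\kappa E\ell}\,d\kappa=f+1.
\end{equation*}

Suppose next that $r>s$. The function
\begin{equation*}
u:=\int_K\log\left|\frac{\kappa\ell}{\kappa\ell'}\right|d\kappa
\end{equation*}
is pluriharmonic, and~\eqref{Eqn:Quotient} gives $u\circ\varphi=u+\log(r/s)$ in
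the same way. Since $D$ is convex, $u=\re g$ for some $g\in\mathcal{O}(D)$. The
holomorphic function $g\circ\varphi-g$ has real part $\log(r/s)$, so it is a
constant $c\neq0$. We take $f:=g/c$.

In the remaining case $\nu=0$ and $r=s$, which means $T=rE$. Choose
$k_j\to+\infty$ with $E^{k_j}\to\id$. The space $V$ contains the constant
function $\mathbf{1}$ and each coordinate function $\zeta$ of $\mbb{C}^n$.
By~\eqref{Eqn:Quotient},
\begin{equation*}
\zeta\circ\varphi^{k_j}=\frac{E^{k_j}\zeta}{E^{k_j}\mathbf{1}}\longrightarrow
\zeta
\end{equation*}
locally uniformly on $D$. Thus $\varphi^{k_j}\to\id_D$, which is impossible for
an infinite discrete group $\Gamma$.
\end{proof}

\begin{example}
For the upper half-plane, $V$ consists of the polynomials of degree at most two.
The translation $\varphi(z)=z+1$ belongs to the first case, with $\ell=2$,
$\tau=2z$ and $f=z$. The dilation $\varphi(z)=az$, $a>1$, belongs to the second,
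with $\ell=z^2$, $\ell'=1$ and $f=\log z/\log a$.
\end{example}

\section{Proof of the main theorem}\label{Sec:Proof}

\subsection{Theta series}

A solution of the Abel equation allows us to turn the functions in $\mathcal{H}$
into invariant functions without losing information.

\begin{lemma}\label{Lem:Theta}
Let $\varphi$ be an automorphism of a Siegel domain $D$ and let
$f\in\mathcal{O}(D)$ satisfy $f\circ\varphi=f+1$. For $h\in\mathcal{H}$ and
$t\in[0,1]$ the series
\begin{equation*}
\Theta_{h,t}:=\sum_{k\in\mbb{Z}}(h\circ\varphi^k)\,e^{-(f+k)^2+2\pi it(f+k)}
\end{equation*}
defines a $\varphi$--invariant holomorphic function on $D$. These functions
depend continuously on $t$, they are bounded on each compact set uniformly in
$h$ and $t$, and
\begin{equation}\label{Eqn:Inversion}
h=e^{f^2}\int_0^1e^{-2\pi itf}\,\Theta_{h,t}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:H}~(3), on a given compact set the $k$th term is bounded by
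$e^{C(1+\abs{k})-k^2}$, with $C$ independent of $h$, $t$ and $k$. This gives
convergence, continuity and the uniform bound. Composition with $\varphi$ shifts
$k$ by one, so the sum is invariant. Finally, we have
\begin{equation*}
e^{-2\pi itf}\,\Theta_{h,t}=\sum_{k\in\mbb{Z}}(h\circ\varphi^k)\,e^{-(f+k)^2}
e^{2\pi itk},
\end{equation*}
and integration over $t$ leaves only the term $he^{-f^2}$ with $k=0$.
\end{proof}

\subsection{The quotient is Stein}

We can now prove the theorem of the introduction together with its extension to
Siegel domains.

\begin{theorem}
Let $D\subset\mbb{C}^n$ be a bounded homogeneous domain or an arbitrary Siegel
domain. Then $X=D/\Gamma$ is a Stein space for every discrete cyclic subgroup
$\Gamma=\langle\varphi\rangle$ of $\Aut_\mathcal{O}(D)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:Siegel} we may assume that $D$ is a Siegel domain. It is
convex and hence Stein, which settles the case of finite $\Gamma$. Let $\Gamma$
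be infinite and take $f$ from Proposition~\ref{Prop:Abel}. Since
$f\circ\varphi^k=f+k$, the action is free and proper, so $X$ is a complex
manifold and the quotient map $p\colon D\to X$ is a covering. We identify
$\mathcal{O}(X)$ with the algebra of invariant holomorphic functions on $D$. It
contains $e^{\pm2\pi if}$ and all $\Theta_{h,t}$. We check the three conditions
defining a Stein manifold.

\emph{Separation of points.} Suppose that every invariant holomorphic function
takes the same value at $x$ and $x'\in D$. Using $e^{2\pi if}$ we see that
$f(x)-f(x')\in\mbb{Z}$. After moving $x'$ within its orbit we have $f(x)=f(x')$.
Now~\eqref{Eqn:Inversion} gives $h(x)=h(x')$ for all $h\in\mathcal{H}$, so
$x=x'$ by Lemma~\ref{Lem:H}~(1).

\emph{Local coordinates.} Suppose that the differentials of all invariant
holomorphic functions vanish on $v\in T_xD$. Using $e^{2\pi if}$ we see that
$df(v)=0$. Differentiating~\eqref{Eqn:Inversion} under the integral sign gives
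$dh(v)=0$ for all $h\in\mathcal{H}$, so $v=0$ by Lemma~\ref{Lem:H}~(1). Hence
$n$ suitable elements of $\mathcal{O}(X)$ form a coordinate system near $p(x)$.

\emph{Holomorphic convexity.} Every compact subset of $X$ is contained in $p(L)$
for some compact $L\subset D$. Choose $C$ such that $\abs{e^{\pm2\pi if}}\leq C$
and $\abs{\Theta_{h,t}}\leq C$ on $L$ for all $h$ and $t$. Any point of the
$\mathcal{O}(X)$--convex hull of $p(L)$ can be written as $p(x)$ with
$0\leq\re f(x)\leq1$, and the same inequalities hold at $x$. The first of them
bounds $\abs{\im f(x)}$, so $\abs{f(x)}\leq R$ with $R$ depending only on $C$.
Then~\eqref{Eqn:Inversion} yields
\begin{equation*}
\abs{h(x)}\leq M:=Ce^{R^2+2\pi R}\qquad\text{for all }h\in\mathcal{H}.
\end{equation*}
The hull is therefore a closed subset of $p(D_M)$, which is compact by
Lemma~\ref{Lem:H}~(2).
\end{proof}

\end{document}
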